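\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oi}{O(\tau^{-\infty})}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Logarithmic stability of unique continuation for elastic waves in layered media and applications to control}
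\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider isotropic elastic waves in a bounded body whose density and Lamé parameters jump across smooth interfaces of arbitrary shape. We prove that an observation on any open subset of the body, or of its free surface, determines the wave with logarithmic stability once the observation time exceeds twice the largest shear travel time. In general neither the modulus nor the time can be improved. We deduce the cost of approximate controllability and a spectral inequality. These results follow from a theorem on transmission problems for systems of any order, which also applies to composite Kirchhoff plates. At an interface, the theorem requires only that the stationary problem be elliptic and that Cauchy data be transmitted.
\end{abstract}

\noindent\textbf{Keywords:} unique continuation, Lamé system, transmission problem, stability estimates, approximate control, spectral inequality, plates.

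\noindent\textbf{Mathematics Subject Classification:} 35B60, 35L53, 74J05, 93B05, 93B07.

\tableofcontents

\section{Introduction}

Suppose that a wave $u$ of energy $E^2$ is recorded on a small set $\omega$ during a time $T$. Unique continuation asserts that the record determines the wave. A \emph{stability estimate} says how small the wave must be when the record is small. If some rays avoid $\omega$, the best general bound one can expect, in a norm weaker than the energy, is
\begin{equation}\label{log}
\|u\|\le \frac{C\,E}{\log\big(2+E/\|u\|_{L^2((0,T)\times\omega)}\big)} .
\end{equation}
Such a bound also governs the cost of steering the wave by a force acting on $\omega$.

For the scalar wave equation the theory is well developed. After the work of Robbiano \cite{Rob91}, uniqueness in optimal time was proved by Tataru \cite{Tat}; see also \cite{Hor,RZ}. Lebeau \cite{Leb} obtained \eqref{log} for analytic coefficients, and Laurent and Léautaud \cite{LL} obtained it for smooth ones, in optimal time and up to the boundary. Related estimates appear in \cite{Rob95,BKL}. Filippas \cite{Fil} extended the theorem of \cite{LL} to a scalar coefficient with a jump, building on the elliptic Carleman estimates of Le Rousseau--Robbiano \cite{LRR10} and Le Rousseau--Lerner \cite{LRL}.

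Seismic waves, and ultrasonic waves in composite solids, obey a \emph{system}. They have two speeds, the two polarizations are coupled at every boundary and interface, and these surfaces can carry Rayleigh and Stoneley waves. Much less is known in this case. For media without jumps, Eller, Isakov, Nakamura and Tataru \cite{EINT} proved uniqueness by reducing the Lamé system to weakly coupled scalar equations. De Hoop, Lassas, Lu and Oksanen \cite{HLLO} quantified this result, with explicit constants and without using boundary conditions. Their modulus is $|\log|^{-1/2}$ at a positive distance from the boundary, and a negative power of $\log|\log|$ up to the boundary. The obstacle to going further is that the reduction of \cite{EINT} does not turn the traction and transmission conditions into separate conditions for the scalar equations. At a boundary, Carleman estimates for time-harmonic elastic waves were obtained by Bellassoued \cite{Bel}.

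A similar difficulty arises for plates. Boundary estimates for the bi-Laplacian are proved in \cite{LRR20,LRZ}, and a transmission problem that splits into second order equations is treated in \cite{Has}. The general interface estimates of Bellassoued and Le Rousseau \cite{BLR} require a sub-ellipticity condition, which the bi-Laplacian does not satisfy.

To our knowledge, \eqref{log} has not been proved for elastic waves in smooth non-analytic bodies, even in the absence of interfaces. We prove it here for layered bodies.

\subsection{Setting and main results}\label{setting}

Let $\Omega\subset\R^3$ be a bounded connected open set with smooth boundary. Let $S\subset\Omega$ be a compact smooth embedded hypersurface without boundary, possibly empty or disconnected. The components of $\Omega\setminus S$ are the \emph{layers}. A function is \emph{piecewise smooth} if its restriction to each layer extends smoothly to the closure of that layer.

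Let $\rho,\lambda,\mu$ be real and piecewise smooth, with $\rho$, $\mu$ and $3\lambda+2\mu$ bounded below by a positive constant. The stress is $\sigma(u)=\lambda(\dv u)I+\mu(\nabla u+\nabla u^T)$. Each component of $\partial\Omega$ is either free or clamped, and accordingly $\partial\Omega=\Gamma_F\sqcup\Gamma_D$. With $\mathbf n$ a unit normal and $[\,\cdot\,]$ the jump across $S$, we consider
\begin{equation}\label{lame}
\begin{cases}
\rho\,\partial_t^2u=\dv\sigma(u)&\text{in }\R\times(\Omega\setminus S),\\
[u]=0,\quad[\sigma(u)\mathbf n]=0&\text{on }\R\times S,\\
\sigma(u)\mathbf n=0&\text{on }\R\times\Gamma_F,\\
u=0&\text{on }\R\times\Gamma_D,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
This is the equation $\partial_t^2u+Au=0$, where $A\ge0$ is self-adjoint on $L^2=L^2(\Omega,\rho\,dx)$ and has form domain $\Hc^1=\{u\in H^1(\Omega):u|_{\Gamma_D}=0\}$. We denote by $\Hc^{-1}$ the dual of $\Hc^1$.

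The observation set $\omega$ is a nonempty open subset of either $\Omega$ or $\Gamma_F$. Let $c=\sqrt{\mu/\rho}$ be the shear speed. The length of a path $\gamma$ is $\int|\gamma'|/c(\gamma)$. We define $\dist$ as the infimum of the lengths of piecewise $C^1$ paths in $\overline\Omega$ that meet $S\cup\partial\Omega$ finitely many times, and we set
$$\Lc(\omega)=\sup_{x\in\overline\Omega}\dist(x,\omega).$$

\begin{thm}\label{main}
Let $T>2\Lc(\omega)$. There exist $C,\kappa>0$ such that, for all $(u_0,u_1)\in\Hc^1\times L^2$ and all $k\ge1$, the solution of \eqref{lame} satisfies
\begin{equation}\label{mainest}
\|(u_0,u_1)\|_{L^2\times\Hc^{-1}}\le Ce^{\kappa k}\|u\|_{L^2((0,T)\times\omega)}+\frac Ck\|(u_0,u_1)\|_{\Hc^1\times L^2}.
\end{equation}
\end{thm}

Optimizing in $k$ gives \eqref{log}, with $E=\|(u_0,u_1)\|_{\Hc^1\times L^2}$ and the $L^2\times\Hc^{-1}$ norm on the left. The jumps may have any size and sign, and the interfaces any shape. When $\omega\subset\Gamma_F$, only the displacement of a patch of the free surface is measured.

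\begin{remark}[Sharpness]
Let $\Omega$ be the unit ball with radial coefficients, and let $\omega=\Gamma_F=\partial\Omega$. The field $u=F(t,|x|)\,e_3\times x$ solves the system when $\rho r^4\partial_t^2F=\partial_r(\mu r^4\partial_rF)$ and $\partial_rF(t,1)=0$. This equation has speed $c$. If $T<2\Lc(\omega)$, data at time $T/2$ supported close enough to the centre are therefore invisible on $(0,T)\times\omega$.

Next let the ball be homogeneous and clamped, and let $\omega=\{|x|<1/2\}$. Let $Y_l$ be a spherical harmonic of degree $l$, and let $k_l\sim l$ be the first positive zero of the spherical Bessel function $j_l$. After normalization, the eigenfunctions $j_l(k_l|x|)\,x\times\nabla Y_l$ are exponentially small in $l$ on $\omega$. Hence $e^{\kappa k}$ cannot be replaced by $e^{o(k)}$ in \eqref{mainest}.
\end{remark}

Let $\mathcal R:\Hc^1\to L^2(\omega)$ be the restriction map. In the next statement, $f$ is a body force if $\omega\subset\Omega$ and an applied traction if $\omega\subset\Gamma_F$.

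\begin{thm}[Cost of approximate control]\label{control}
Let $T>2\Lc(\omega)$. There exists $C>0$ with the following property. For all $\eps\in(0,1)$ and all $(u_0,u_1)$ of norm $1$ in $\Hc^1\times L^2$, there is $f$ with $\|f\|_{L^2((0,T)\times\omega)}\le Ce^{C/\eps}$ such that the solution of $\partial_t^2u+Au=\mathcal R^*f$ with these data satisfies
$$\|(u,\partial_tu)|_{t=T}\|_{L^2\times\Hc^{-1}}\le\eps .$$
\end{thm}

\begin{thm}[Spectral inequality]\label{spectral}
Let $\omega\subset\Omega$ be open and nonempty. There exists $C>0$ such that, for all $k\ge1$ and all $f$ in the range of $\mathbf 1_{[0,k^2]}(A)$,
$$\|f\|_{L^2(\Omega)}\le Ce^{Ck}\|f\|_{L^2(\omega)}.$$
\end{thm}

By the method of Lebeau and Robbiano \cite{LR}, it follows that the parabolic system $\partial_tu+Au=\mathbf 1_\omega f$ is null controllable in any positive time.

The same approach applies to composite plates. Let now $\Omega$ and $S$ be as above, but in $\R^2$. Let the density $\rho$, the rigidity $b$ and the Poisson ratio $\nu$ be piecewise smooth, with $\rho$, $b$ and $1-|\nu|$ bounded below by a positive constant. Let $A_{\rm pl}$ be the operator on $L^2(\Omega,\rho\,dx)$ associated with the form
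$$\int_\Omega b\,\big((1-\nu)|\nabla^2w|^2+\nu|\Delta w|^2\big)\,dx,\qquad w\in H^2(\Omega),$$
where each component of $\partial\Omega$ is clamped, simply supported or free.

\begin{thm}[Composite plates]\label{plate}
Let $\omega\subset\Omega$ be open and nonempty. There exists $C>0$ such that, for all $k\ge1$ and $w\in D(A_{\rm pl})$,
$$\|w\|_{L^2(\Omega)}\le Ce^{Ck}\big(\|(A_{\rm pl}-k^4)w\|_{L^2(\Omega)}+\|w\|_{L^2(\omega)}\big).$$
\end{thm}

\subsection{A general transmission problem}\label{general}

Let $\Omega\subset\R^n$, $n\ge2$, and $S$ be as above, and put $\Sigma=S\cup\partial\Omega$. We write $D=-i\partial$ and $y=(t,x)$. Sobolev norms and derivatives are always taken layer by layer. Consider
\begin{equation}\label{sys}
P(x,D_t,D_x)u=0\ \text{ in the layers},\qquad B_\ell(x,D_t,D_x)u=0\ \text{ on }\Sigma .
\end{equation}
Here $P$ is a square system of order $m$. On each component of $\Sigma$ there are finitely many operators $B_\ell$, of orders $m_\ell<m$, acting on the traces from the adjacent layers. Orders include time derivatives. All coefficients are piecewise smooth and independent of $t$. Setting $D_t=0$ gives the stationary operators $P^0$ and $B^0_\ell$. We fix a piecewise smooth function $c$ with positive infimum, and make three assumptions.

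\begin{itemize}
\item[(H1)] \emph{The stationary problem is elliptic.} The system $P^0$ is elliptic of order $m$ on the closure of each layer. For every integer $p\ge0$ and every piecewise smooth $w$ supported near a point of $\Sigma$,
$$\|w\|_{H^{m+p}}\le C_p\Big(\|P^0w\|_{H^p}+\sum_\ell\|B^0_\ell w\|_{H^{m+p-m_\ell-1/2}(\Sigma)}+\|w\|_{L^2}\Big).$$

\item[(H2)] \emph{The system reduces to scalar equations inside the layers.} There are differential operators $R$ and $Q$, with piecewise smooth coefficients independent of $t$, such that $Pu=0$ implies $QRu=0$ locally in each layer. The components of $Ru$ include those of $u$, and
$$Q=\operatorname{diag}\big(\Delta-g_\ell(x)\partial_t^2\big)+\text{terms of order at most one},\qquad g_\ell\text{ real},\quad g_\ell\le c^{-2}.$$

\item[(H3)] \emph{Cauchy data are transmitted.} On $S$, the conditions $B_\ell u=0$ express the Cauchy data $(\partial_{\mathbf n}^pu)_{p<m}$ on either side as differential operators on $\R\times S$ applied to the Cauchy data on the other side.
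\end{itemize}

Let $X$ be a connected relatively open subset of $\overline\Omega$, and define $\dist_X$ as before using paths in $X$. An \emph{observation set} is a nonempty open subset $\omega$ of either $X\setminus\Sigma$ or $X\cap\partial\Omega$. In the second case we require that the boundary conditions express the Cauchy data as differential operators on $\R\times\omega$ applied to $u|_{\R\times\omega}$. Put
$$N(u)=\|u\|_{L^2((-T,T)\times\omega)},\qquad M(u)=\sup_{t\in\R}e^{-|t|}\big(\|u(t)\|_{L^2(X)}+\|u(t)\|_{L^2(\omega)}\big).$$
Let $\mathcal S$ be the space of piecewise smooth solutions of \eqref{sys} in $\R\times X$ such that $M(u)<\infty$ and each derivative of $u$ is $O(e^{|t|})$, locally uniformly in $x$. For $u\in\mathcal S$ and $k\ge1$, the function
$$G_ku(z,x)=\Big(\frac k{2\pi}\Big)^{1/2}\int_\R e^{-k(z-t)^2/2}u(t,x)\,dt,\qquad z\in\C,$$
is entire in $z$ and solves \eqref{sys} with $\partial_z$ in place of $\partial_t$.

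\begin{thm}\label{gen}
Assume {\rm(H1)--(H3)}. Let $\omega$ be an observation set, let $K\subset X$ be compact, and let $T>\sup_{x\in K}\dist_X(x,\omega)$. There exist $C,\kappa,\kappa',\eta>0$ such that, for all $u\in\mathcal S$ and $k\ge1$,
\begin{equation}\label{genest}
\sup_{|z|\le\eta,\ x\in K}|G_ku(z,x)|\le Ce^{\kappa k}N(u)+Ce^{-\kappa'k}M(u).
\end{equation}
\end{thm}

\begin{remark}
If $u$ does not depend on $t$, then $G_ku=u$. For interior $\omega$, optimizing \eqref{genest} in $k$ gives $\sup_K|u|\le C\|u\|_{L^2(\omega)}^\theta\|u\|_{L^2(X)}^{1-\theta}$ for some $\theta\in(0,1)$. Thus smallness propagates in a Hölder manner across interfaces, both for static elasticity and for static plates. Our proofs use compactness, and none of the constants is explicit.
\end{remark}

\subsection{Strategy of the proof and plan of the paper}

We rely on several known ideas. Gaussian localization to low time frequencies comes from \cite{Rob91,Tat}, and the principle of propagating only those frequencies is that of Tataru and of \cite{LL}. A weight whose slope jumps at the interface, combined with a splitting of the tangential frequencies, is used in \cite{LRR10,LRL}. In \cite{Fil} it is used for scalar waves, with time derivatives treated as errors.

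Section~\ref{weighted} contains the analysis at the interface. We neither factorize the system nor compute its boundary terms. Instead we show that solutions cannot concentrate at a point with respect to a suitable weight, and we use \emph{two different weights} for the two frequency ranges. At high tangential frequencies, a weight of slope $1$ is a small perturbation of (H1). At all other frequencies, a much steeper weight on the observed side makes the normal derivatives dominate. The two weights agree on the interface, so all traces are negligible, and an interior estimate then finishes the argument.

In Section~\ref{quant} we turn this into a stability estimate. We attach a single closed set $Z\subset\R\times X$ to the whole family of solutions whose observation is small. Outside $Z$, their low frequencies are exponentially small. We prove that $Z$ obeys the same geometric rules as the support of a solution, which replaces the iteration of local inequalities in \cite{LL}. Section~\ref{appli} contains the applications, and Appendix~\ref{app} collects two standard tools.

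\section{The weighted estimates}\label{weighted}

\subsection{Concentrating sequences and statement of the local result}

Throughout this section functions depend on an index $j$, which we omit, and $\tau=\tau_j\to\infty$. A sequence of functions is \emph{negligible} if each of its Sobolev norms is $\Oi$. It is \emph{tempered} if each of these norms is bounded by a power of $\tau$. By interpolation, a tempered sequence that is $\Oi$ in $L^2$ is negligible. For an operator $L$ we write $L_\phi=e^{\tau\phi}Le^{-\tau\phi}$.

\begin{definition}
Let $V$ be a neighborhood of $y_0=(t_0,x_0)$ in $\R\times X$, and let $\phi$ be real, continuous and piecewise smooth on $V$. Let $\chi\in C_c^\infty(V)$ be equal to $1$ near $y_0$. A sequence $U$ of piecewise smooth solutions of \eqref{sys} in $V$ \emph{concentrates at $y_0$ for $\phi$} if, for every multi-index $I$ and every $\eta>0$:
\begin{itemize}
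\item[(C1)] $\|\chi e^{\tau\phi}U\|_{L^2}\to1$;
\item[(C2)] $e^{\tau\phi}\partial^IU=\Oi$ uniformly on compact subsets of $V\setminus\{y_0\}$;
\item[(C3)] $\mathbf 1_{|D_t|\ge\eta\tau}\big(\chi e^{\tau\phi}\partial^IU\big)$ is negligible.
\end{itemize}
\end{definition}

By (C2), the definition does not depend on $\chi$, so we may shrink the support of $\chi$ at will.

In a given layer, set $q_\ell(x,\zeta)=\zeta_x\cdot\zeta_x-g_\ell(x)\zeta_t^2$ and $q_{\ell,\phi}(y,\xi)=q_\ell(x,\xi+i\,d\phi(y))$. Let $x_0$ belong to the closure of the layer. We say that $\phi$ is \emph{admissible} at $y_0$ for this layer if, for all $\ell$,
\begin{equation}\label{adm}
\{\re q_{\ell,\phi},\im q_{\ell,\phi}\}(y_0,\xi)>0\quad\text{whenever}\quad q_{\ell,\phi}(y_0,\xi)=0,\ \ \xi_t=0 .
\end{equation}
Such weights are obtained by the usual convexification.

\begin{lem}\label{convex}
Let $\theta=(\theta_t,\theta_x)$ satisfy $|\theta_t|<c(x_0)|\theta_x|$, and let $H$ be a real symmetric matrix. If $\beta$ is large, every $\phi$ with $d\phi(y_0)=\theta$ and $\phi''(y_0)=H+\beta\,\theta\otimes\theta$ is admissible at $y_0$.
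\end{lem}

\begin{proof}
Write $q=q_\ell$, so that $q(x_0,\theta)>0$. The set of $\xi$ in \eqref{adm} is given by $\xi_t=0$, $|\xi_x|^2=q(x_0,\theta)$ and $\xi_x\cdot\theta_x=0$. It is compact, and on it $\theta\cdot\partial_\zeta q(x_0,\xi+i\theta)=2iq(x_0,\theta)$. The bracket equals
$$\im\big(\overline{\partial_\zeta q}\cdot\partial_yq\big)+\phi''\big(\overline{\partial_\zeta q},\partial_\zeta q\big)\ge4\beta\,q(x_0,\theta)^2-C,$$
where $C$ is independent of $\beta$.
\end{proof}

Near $x_0\in\Sigma$ we use coordinates $(x',x_n)$ centred at $x_0$, with $x_n$ a signed distance to $\Sigma$, and we measure time from $t_0$. For $\alpha,\beta\ge1$ we set
\begin{equation}\label{weight}
\phi=-t^2-|x'|^2+x_n+(\alpha-1)\max(x_n,0)+\beta x_n^2 .
\end{equation}
Once $\alpha$ is fixed, Lemma~\ref{convex} allows us to fix $\beta$ so that $\phi$ is admissible at $y_0$ for each adjacent layer. We always choose $\beta$ in this way.

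\begin{prop}\label{noconc}
Assume {\rm(H1)--(H3)}.
\begin{itemize}
\item[(a)] If $x_0$ lies in a layer and $\phi$ is admissible at $y_0$, no sequence concentrates at $y_0$ for $\phi$.
\item[(b)] Let $x_0\in\Sigma$, with $\{x_n>0\}$ contained in a layer. If $\alpha$ is large, no sequence concentrates at $y_0$ for the weight \eqref{weight}.
\item[(c)] Let $x_0$ belong to an observation set in $\partial\Omega$, with $\Omega=\{x_n<0\}$ locally. No sequence concentrates at $y_0$ for the weight \eqref{weight} and satisfies $\|\chi e^{\tau\phi}U\|_{L^2(\{x_n=0\})}=\Oi$.
\end{itemize}
\end{prop}

\subsection{The estimate inside a layer}

The next lemma is a form of Tataru's subelliptic estimate \cite{Tat}.

\begin{lem}\label{interior}
Let $Q$ be as in {\rm(H2)} for one layer, and let $\phi$ be admissible at $y_0$. Extend both smoothly to a neighborhood of $y_0$ in $\R^{1+n}$, keeping $\phi$ and the $g_\ell$ real. Let $W\in H^2(\R^{1+n})$ be supported in a fixed compact subset of this neighborhood. Suppose that, for every $\eta>0$,
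$$\|Q_\phi W\|_{L^2}+\|W\|_{L^2(|y-y_0|>\eta)}+\|\mathbf 1_{|D_t|\ge\eta\tau}W\|_{H^2}=\Oi .$$
Then $\|W\|_{L^2}=\Oi$.
\end{lem}

\begin{proof}
Otherwise $\|W\|_{L^2}$ is bounded below by a power of $\tau$ along a subsequence. We may then normalize $\|W\|_{L^2}=1$ without affecting the hypotheses. Put $h=1/\tau$. The last hypothesis shows that $hD_tW$ and $h^2D_t^2W$ tend to $0$ in $L^2$. The first then gives $\|h^2\Delta W\|\le C(1+\|h\nabla_xW\|)$. Hence $h^{|I|}\partial^IW$ is bounded in $L^2$ for $|I|\le2$.

The first order part of $Q$ therefore contributes $O(h)$ to $h^2Q_\phi W$. Each component thus satisfies $(\mathsf A_\ell+i\mathsf B_\ell)W_\ell=O(h)$ in $L^2$, where $\mathsf A_\ell$ and $\mathsf B_\ell$ are formally self-adjoint semiclassical differential operators with principal symbols $\re q_{\ell,\phi}$ and $\im q_{\ell,\phi}$. Expanding the square of the norm gives
\begin{equation}\label{comm}
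\big(ih^{-1}[\mathsf A_\ell,\mathsf B_\ell]W_\ell,W_\ell\big)\le Ch .
\end{equation}
Along a further subsequence, $W_\ell$ has a semiclassical defect measure $\mathfrak m_\ell\ge0$ (see \cite[Chapter 5]{Zw}). It is supported in $\{y=y_0,\ \xi_t=0,\ q_{\ell,\phi}=0\}$. The bound on two derivatives prevents loss of mass at high frequencies, so the masses of the $\mathfrak m_\ell$ add up to $1$. The same bound allows us to pass to the limit in \eqref{comm}, where the commutator has order two. We obtain
$$\int\{\re q_{\ell,\phi},\im q_{\ell,\phi}\}\,d\mathfrak m_\ell\le0 .$$
By \eqref{adm} every $\mathfrak m_\ell$ vanishes, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{noconc}(a)]
By (H2), (C2) and (C3), Lemma~\ref{interior} applies to $W=\chi e^{\tau\phi}RU$. Since $RU$ contains $U$, this contradicts (C1).
\end{proof}

\subsection{First estimates near the interface}

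Let now $x_0\in\Sigma$, let $U$ concentrate at $y_0$ for the weight \eqref{weight}, and put $v=\chi e^{\tau\phi}U$. By (C2) and the continuity of $\phi$, the sequences $P_\phi v$ and $B_{\ell,\phi}v$ are negligible. We write $\|\cdot\|_p$ for the norm of $L^2(\R_t;H^p_x)$.

\begin{lem}\label{temp}
The sequence $v$ is tempered.
\end{lem}

\begin{proof}
If $\mathbf 1_{|D_t|\ge\tau}F$ is negligible, then
\begin{equation}\label{Dt}
\|D_t^aF\|_p\le\tau^a\|F\|_p+\Oi\qquad(a,p\ge0).
\end{equation}
The difference $P_\phi-P^0$ is a sum of terms
\begin{equation}\label{terms}
f(y)\,\tau^aD_t^{a'}D_x^I,\qquad a+a'\ge1,\quad a+a'+|I|\le m .
\end{equation}
The same holds for $B_{\ell,\phi}-B_\ell^0$, with $m_\ell$ in place of $m$. Apply (H1) to $v(t,\cdot)$ and integrate in $t$. With \eqref{Dt} and the trace theorem, this gives
$$\|v\|_{m+p}\le C\sum_{a=1}^m\tau^a\|v\|_{m+p-a}+\Oi .$$
By interpolation and (C1), $\|v\|_{m+p}\le C\tau^{m+p}$. Time derivatives are then bounded by \eqref{Dt}.
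\end{proof}

\begin{lem}\label{half}
Suppose that the Cauchy data of $v$ from one side of $\{x_n=0\}$ are negligible. Then $v=\Oi$ in $L^2$ on that side.
\end{lem}

\begin{proof}
By (C2), the traces of $\chi e^{\tau\phi}\partial^IU$ are negligible when $\partial^I$ contains fewer than $m$ normal derivatives. The coefficient of $D_n^m$ in $P$ is invertible by (H1), so the equation $PU=0$ extends this to every $I$.

Let $W=\chi e^{\tau\phi}RU$ on the given side. Let $\chi_0(x_n)$ be a cutoff with small support, equal to $1$ near $0$. The sequence
$$W'=\chi_0(x_n)\big(W|_{x_n=0}+x_n\,\partial_nW|_{x_n=0}\big)$$
is negligible. The extension of $W-W'$ by zero belongs to $H^2$, and Lemma~\ref{interior} applies to it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{noconc}(c)]
The trace of $v$ is tempered and is $\Oi$ in $L^2$, so it is negligible. By (C2) and the definition of an observation set, all the Cauchy data of $v$ are negligible. Lemma~\ref{half} now contradicts (C1).
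\end{proof}

\subsection{The two frequency regions: proof of Proposition~\ref{noconc}(b)}

Fix a cutoff $\chi_1$, independent of $\alpha$ and $\beta$, equal to $1$ near $y_0$ and supported where the coordinates and (H1) are valid. We take $\chi$ so that $\chi_1=1$ near $\supp\chi$. For $\vartheta\in C^\infty(\R^{n-1})$ constant outside a compact set, we write $\vartheta_\tau=\vartheta(D_{x'}/\tau)$. The properties of these multipliers are listed in Section~\ref{mult}. Below, the constants $C_0$ and $C_1$ are independent of $\alpha$, $\beta$ and $\vartheta$. The other constants and the remainders may depend on them.

\medskip\noindent\textbf{Step 1: high tangential frequencies.} We use the auxiliary weight $\psi=-t^2-|x'|^2+x_n$ and set
$$w=\chi e^{\tau\psi}U=e^{-\tau(\phi-\psi)}v .$$
The function $\phi-\psi$ is nonnegative, depends only on $x_n$, and vanishes at $x_n=0$. Hence $w$ is tempered, and $P_\psi w$, $B_{\ell,\psi}w$ and $\mathbf 1_{|D_t|\ge\tau}w$ are negligible. Put
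$$\mathcal N(F)=\|\chi_1P_\psi F\|_0+\sum_\ell\|\chi_1B_{\ell,\psi}F\|_{L^2(\R;H^{m-m_\ell-1/2})}.$$
Let $\Xi\ge1$, let $\vartheta$ be supported in $\{|\xi'|>\Xi\}$, and let $F=\vartheta_\tau w$. The sequence $(1-\chi_1)F$ is negligible, and so are all terms in which $\chi_1$ is differentiated. We apply (H1) to $\chi_1F$, and use \eqref{Dt} together with \eqref{terms} for the weight $\psi$. This gives
$$\|F\|_m\le C_0\,\mathcal N(F)+C_0\sum_{a=1}^m\tau^a\|F\|_{m-a}+\Oi .$$
The tangential frequencies of $F$ exceed $\Xi\tau$. The sum is therefore at most $\Xi^{-1}\|F\|_m$ times a constant depending only on $m$ and $n$. We fix $\Xi$ so large that
\begin{equation}\label{high}
\|F\|_m\le2C_0\,\mathcal N(F)+\Oi .
\end{equation}
This choice of $\Xi$ does not depend on $\alpha$ or $\beta$.

Let $\tilde\vartheta$ also be supported in $\{|\xi'|>\Xi\}$, and equal to $1$ near $\supp\vartheta$. Modulo negligible sequences,
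$$\chi_1P_\psi F=[\chi_1P_\psi,\vartheta_\tau]w=[\chi_1P_\psi,\vartheta_\tau]\tilde\vartheta_\tau w,$$
and likewise for $B_{\ell,\psi}$. The commutator of $\vartheta_\tau$ with a coefficient is $O(\tau^{-1})$. On $\tilde\vartheta_\tau w$, each factor $\tau$ or $D_t$ is controlled by one tangential derivative. Thus \eqref{high} yields
$$\|\vartheta_\tau w\|_m\le C\tau^{-1}\|\tilde\vartheta_\tau w\|_m+\Oi .$$
We can iterate this any number of times, and $w$ is tempered. Hence
\begin{equation}\label{high2}
\|\vartheta_\tau w\|_{L^2}=\Oi\qquad\text{whenever }\supp\vartheta\subset\{|\xi'|>\Xi\}.
\end{equation}

\medskip\noindent\textbf{Step 2: the remaining frequencies.} We return to the weight $\phi$. In this step all norms are those of $L^2(\{x_n>0\})$. Let
$$Y=e^{\tau\phi}D_ne^{-\tau\phi}=D_n+i\tau(\alpha+2\beta x_n).$$
If $F$ vanishes for large $x_n$, then
$$\im(YF,F)=\tfrac12\|F|_{x_n=0}\|_{L^2(\R^n)}^2+\tau\big((\alpha+2\beta x_n)F,F\big).$$
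Hence $\|YF\|\ge\alpha\tau\|F\|$, and
\begin{equation}\label{Y}
\|Y^pF\|\le(\alpha\tau)^{p-m}\|Y^mF\|,\qquad0\le p\le m .
\end{equation}
Divide $P$ by the coefficient of $D_n^m$, conjugate by $e^{\tau\phi}$, and multiply the terms other than $Y^m$ by $\chi_1$. We obtain an operator
$$\tilde P=Y^m+\sum_{p<m}E_pY^p$$
such that $\tilde Pv$ is negligible. Here $E_p$ is a polynomial of degree at most $m-p$ in $(\tau,D_t,D_{x'})$, with smooth compactly supported coefficients. It involves only the tangential part $-t^2-|x'|^2$ of the weight, so it is independent of $\alpha$ and $\beta$.

Let $\vartheta$ be supported in $\{|\xi'|<3\Xi\}$ and let $F=\vartheta_\tau v$. The operator $Y$ commutes with functions of $(D_t,D_{x'})$. By \eqref{Dt} and \eqref{Y},
$$\|E_pY^pF\|\le C_1(\Xi\tau)^{m-p}\|Y^pF\|+\Oi\le C_1(\Xi/\alpha)^{m-p}\|Y^mF\|+\Oi .$$
We now fix $\alpha\ge\Xi\max(1,2mC_1)$. Then $\|Y^mF\|\le2\|\tilde PF\|+\Oi$.

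Let $\tilde\vartheta$ be supported in $\{|\xi'|<3\Xi\}$ and equal to $1$ near $\supp\vartheta$. Modulo a negligible sequence, $\tilde PF=\sum_p[E_p,\vartheta_\tau]Y^p\tilde\vartheta_\tau v$. Using \eqref{Dt} and \eqref{Y} again, we get
$$\|Y^m\vartheta_\tau v\|\le C\tau^{-1}\|Y^m\tilde\vartheta_\tau v\|+\Oi .$$
Iteration, Lemma~\ref{temp} and \eqref{Y} give
\begin{equation}\label{low}
\|\vartheta_\tau v\|_{L^2(x_n>0)}=\Oi\qquad\text{whenever }\supp\vartheta\subset\{|\xi'|<3\Xi\}.
\end{equation}

\medskip\noindent\textbf{Step 3: putting the regions together.} Take $\vartheta$ supported in $\{|\xi'|<3\Xi\}$ and equal to $1$ for $|\xi'|\le2\Xi$. The factor $e^{-\tau(\phi-\psi)}\le1$ commutes with $\vartheta_\tau$. By \eqref{high2} and \eqref{low},
$$\|w\|_{L^2(x_n>0)}\le\|(1-\vartheta_\tau)w\|_{L^2}+\|\vartheta_\tau v\|_{L^2(x_n>0)}=\Oi .$$
So $w$ is negligible in $\{x_n>0\}$, and so are its Cauchy data from that side. Since $\phi=\psi$ on $\{x_n=0\}$, the Cauchy data of $v$ are combinations of those of $w$ with coefficients polynomial in $\tau$. They are therefore negligible too.

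If $x_0\in S$, then (H3), (C2) and the continuity of $\phi$ show that the Cauchy data of $v$ from $\{x_n<0\}$ are also negligible. In all cases Lemma~\ref{half} applies in each adjacent layer and gives $\|v\|_{L^2}\to0$. This contradicts (C1). \qed

\section{The quantitative estimates}\label{quant}

In this section we prove Theorem~\ref{gen}. The sets $X$, $\omega$ and the time $T$ are fixed.

\subsection{The exponent of a small observation}

For $0<r<1$, let
$$\Fc_r=\big\{(u,k):\ u\in\mathcal S,\ M(u)\le1,\ k\ge1/r,\ N(u)\le e^{-k/r}\big\}.$$
These sets decrease as $r\downarrow0$. For $\mathsf q\in\C\times X$, let $B(\mathsf q,r)$ be the Euclidean ball intersected with $\C\times X$, and define the monotone limit
$$\Phi(\mathsf q)=\lim_{r\downarrow0}\ \sup_{(u,k)\in\Fc_r}\ \frac1k\log\|G_ku\|_{L^2(B(\mathsf q,r))}.$$
When $M(u)\le1$, we have
\begin{equation}\label{trivial}
\|G_ku(t+is)\|_{L^2(X)}\le Ce^{|t|}e^{ks^2/2}.
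\end{equation}
Hence $-\infty\le\Phi(t+is,x)\le s^2/2$. We set
$$Z=\{(t,x)\in\R\times X:\Phi(t,x)=0\},\qquad Z_x=\{t:(t,x)\in Z\}.$$
We write $d(t,Z_x)=\inf_{t'\in Z_x}|t-t'|$, which is $+\infty$ if $Z_x$ is empty.

\begin{lem}\label{Phi}
The function $\Phi$ is upper semicontinuous, so $Z$ is closed in $\R\times X$. Moreover:
\begin{itemize}
\item[(i)] Let $E\subset\C\times X$ be compact, let $h$ be continuous with $\Phi<h$ on $E$, and let $I$ be a multi-index. For some $r>0$, we have $|\partial^IG_ku|\le e^{kh}$ on $E$ for all $(u,k)\in\Fc_r$.
\item[(ii)] For every $x\in X$, the function $\Phi(\cdot,x)$ is subharmonic on $\C$ or identically $-\infty$.
\item[(iii)] We have $\Phi(t+is,x)\le\frac12\big(s^2-d(t,Z_x)^2\big)$.
\end{itemize}
\end{lem}

\begin{proof}
If $\Phi(\mathsf q)<b$, there is $r$ such that $\|G_ku\|_{L^2(B(\mathsf q,r))}\le e^{bk}$ for all $(u,k)\in\Fc_r$. Then $\Phi\le b$ on $B(\mathsf q,r)$, which proves upper semicontinuity. By Lemma~\ref{reg}, we also have $|\partial^IG_ku|\le Ce^{bk}$ near $\mathsf q$. To obtain (i), choose $b<h(\mathsf q)$ at each $\mathsf q\in E$, extract a finite cover, and decrease $r$ to absorb the constants.

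For (ii), let $h$ be harmonic near a closed disc $\mathbb D$, with $\Phi(\cdot,x)<h$ on $\partial\mathbb D$. By semicontinuity and (i), there is $r$ such that $|G_ku(z,\tilde x)|\le e^{kh(z)}$ for $z\in\partial\mathbb D$, $\tilde x$ near $x$ and $(u,k)\in\Fc_r$. The function $\log|G_ku(\cdot,\tilde x)|$ is subharmonic, so this bound holds in all of $\mathbb D$. Thus $\Phi(\cdot,x)\le h$ in $\mathbb D$.

For (iii), we may assume $d(t,Z_x)>0$. Let $0<\delta<d(t,Z_x)$. By (i), there are $b,r>0$ such that $|G_ku|\le e^{-bk}$ on a neighborhood of $[t-\delta,t+\delta]\times\{x\}$ for all $(u,k)\in\Fc_r$. Let $\Lambda>1$. If $(u,k)\in\Fc_{r/\Lambda}$, then $(u,\Lambda k)\in\Fc_r$. The semigroup property of Gaussians gives
$$G_ku=G_{k'}\big(G_{\Lambda k}u\big),\qquad k'=\frac{\Lambda k}{\Lambda-1}.$$
In the integral defining $G_{k'}$, we use the bound $e^{-b\Lambda k}$ on $[t-\delta,t+\delta]$ and \eqref{trivial} elsewhere. This yields
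$$\Phi(t+is,x)\le\frac\Lambda{\Lambda-1}\,\frac{s^2}2+\max\Big(-b\Lambda,\,-\frac\Lambda{\Lambda-1}\,\frac{\delta^2}2\Big).$$
Let $\Lambda\to\infty$, and then $\delta\to d(t,Z_x)$.
\end{proof}

Splitting the integral that defines $G_ku$ at $\pm T$, we also find, for $M(u)\le1$ and $|t|<T$,
\begin{equation}\label{obs}
\|G_ku(t+is)\|_{L^2(\omega)}\le Ck^{1/2}e^{ks^2/2}\big(N(u)+e^{-k(T-|t|)^2/4}\big).
\end{equation}

\subsection{Local propagation}

\begin{prop}\label{local}
The set $Z$ has the following properties.
\begin{itemize}
\item[(a)] Let $y_0\in Z$, with $x_0$ in a layer. If $\psi$ is smooth and real and $\psi|_Z$ has a local maximum at $y_0$, then $c(x_0)|\nabla_x\psi(y_0)|\le|\partial_t\psi(y_0)|$.
\item[(b)] Let $x_0\in\Sigma\cap X$ and let $\Omega'$ be an adjacent layer. If $Z$ does not meet $\R\times\Omega'$ near $y_0$, then $y_0\notin Z$.
\item[(c)] $Z$ does not meet $(-T,T)\times\omega$.
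\end{itemize}
\end{prop}

The link with Section~\ref{weighted} is the next lemma. Its first step is the Hopf lemma argument familiar from Kashiwara's watermelon theorem in analytic microlocal analysis (see \cite{Sj}).

\begin{lem}\label{extract}
Let $y_0\in Z$. Let $\phi$ be real, continuous and piecewise smooth near $y_0$. Suppose that $\phi$ is a polynomial of degree at most two in $t$, that $\partial_t\phi$ is smooth, and that for some $\delta>0$,
\begin{equation}\label{touch}
\phi(y_0)=0,\qquad\phi(y)\le-\delta|y-y_0|^2\quad\text{for }y\in Z\text{ near }y_0 .
\end{equation}
Then some sequence $U$ concentrates at $y_0$ for $\phi$. If, in addition, $\omega\subset\partial\Omega$, $y_0\in(-T,T)\times\omega$ and $\phi$ is the weight \eqref{weight}, then $\|\chi e^{\tau\phi}U\|_{L^2(\{x_n=0\})}=\Oi$.
\end{lem}

\begin{proof}
We take $y_0$ as the origin and put $a=\partial_t\phi(0)$.

\medskip\noindent\textbf{Step 1: a point of equality.} We claim that, for all small $\eps>0$,
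\begin{equation}\label{equal}
\Phi(\eps a,0)=-\eps^2a^2/2 .
\end{equation}
For $a=0$ this says that $0\in Z$. We treat $a>0$; the case $a<0$ is symmetric. By \eqref{touch}, $Z_0$ does not meet some interval $(0,2r_0]$. By Lemma~\ref{Phi}, the function $F(z)=\Phi(z,0)+\re(z^2)/2$ is subharmonic and satisfies
$$F(0)=0,\qquad F(z)\le\tfrac12(\re z)^2,\qquad F\le0\ \text{ on }\{0\le\re z\le r_0\}.$$
Suppose that $F(\eps a)<0$ for some $\eps<r_0/a$. Then $F$ is bounded above by a negative constant on a small closed disc around $\eps a$. Compare $F$ with the harmonic measure of this disc in $\{|z|<r_0,\ \re z>0\}$. By Hopf's lemma there is $b>0$ such that $F(z)\le-b\re z$ for small $z$ with $\re z\ge0$. The mean of $F$ on a small circle $|z|=\varrho$ is then at most $-b\varrho/\pi+\varrho^2/2<0$. This contradicts $F(0)=0$ and proves \eqref{equal}.

\medskip\noindent\textbf{Step 2: an upper bound near this point.} Choose $r_1>0$ such that \eqref{touch} holds for $|t|,|x|\le4r_1$. Let $y=(t,x)$ satisfy $|y|\le r_1$, let $y'=(t',x)\in Z$, and put $\varsigma=t-t'$. If $|t'|\le4r_1$, Taylor's formula gives
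$$\phi(y)\le-\delta|y'|^2+a\varsigma+C|y'||\varsigma|+C\varsigma^2\le-\tfrac\delta2|y'|^2+a\varsigma+C'\varsigma^2 .$$
For small $\eps$, it follows that
$$-\tfrac12(\varsigma+\eps a)^2+\tfrac12\eps^2a^2+\eps\phi(y)\le-\tfrac{\eps\delta}2|y'|^2-\big(\tfrac12-C'\eps\big)\varsigma^2\le-\tfrac{\eps\delta}4|y|^2 .$$
If $|t'|>4r_1$, the left-hand side is at most $-r_1^2$ for small $\eps$, so the final bound holds in this case too. We fix such an $\eps$. Since $\re\phi(t+is,x)=\phi(t,x)+O(s^2)$, Lemma~\ref{Phi}(iii) gives, with $\delta'=\eps\delta/4$,
\begin{equation}\label{upper}
\Phi(t+\eps a+is,x)+\tfrac12\eps^2a^2+\eps\re\phi(t+is,x)\le Cs^2-\delta'|y|^2,\qquad|y|\le r_1 .
\end{equation}

\medskip\noindent\textbf{Step 3: the sequence.} By \eqref{equal} and the definition of $\Phi$, there are $\varrho_j\to0$ and $(u_j,k_j)\in\Fc_{\varrho_j}$ such that
$$\|G_{k_j}u_j\|_{L^2(B((\eps a,0),\varrho_j))}\ge e^{-k_j(\eps^2a^2/2+o(1))}.$$
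By Fubini's theorem we can choose $|s_j|<\varrho_j$ so that
$$U_j(z,x)=e^{k_j\eps^2a^2/2}\,G_{k_j}u_j(z+\eps a+is_j,x)$$
has $L^2$ norm at least $e^{-o(k_j)}$ on the real ball $\{|y|<\varrho_j\}$. The restriction of $U_j$ to real $z$ solves \eqref{sys}, because the coefficients do not depend on time. Put $\tau_j=\eps k_j$ and drop the index $j$.

By \eqref{upper} and Lemma~\ref{Phi}(i), every function $H=\partial^J(e^{\tau\phi}\partial^IU)$ satisfies
\begin{equation}\label{gauss}
|H(t+is,x)|\le\exp k\big(Cs^2-\delta'|y|^2+o(1)\big),\qquad|y|\le r_1,\ |s|\le1 .
\end{equation}
Since $\phi(0)=0$, we conclude that $\|\chi e^{\tau\phi}U\|_{L^2}=e^{o(k)}$. We divide $U$ by this norm, which preserves \eqref{gauss}. Then (C1) and (C2) hold.

To prove (C3), take $\chi=\chi'(t)\chi''(x)$ with small support and with $\chi'=1$ on $[-r_2,r_2]$. Let $\xi_t\ge\eta\tau$. In the integral $\int e^{-it\xi_t}\chi H\,dt$, replace the segment $[-r_2,r_2]$ by the other three sides of the rectangle $[-r_2,r_2]+i[-s_0,0]$. This is allowed because $H$ is holomorphic in $t$. On the bottom side, the integrand is bounded by
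$$\exp k\big(Cs_0^2-\eta\eps s_0+o(1)\big).$$
On the rest of the contour it is bounded by $\exp k(Cs_0^2-\delta'r_2^2+o(1))$. For small $s_0>0$, both bounds decay exponentially in $k$, uniformly in $\xi_t$ and $x$. For $\xi_t\le-\eta\tau$ we use the upper rectangle instead. The same estimates hold for all derivatives of $\chi H$, since terms in which $\chi$ is differentiated are exponentially small by \eqref{gauss}. Time derivatives provide decay in $\xi_t$, and (C3) follows by Plancherel's theorem.

In the situation of the last assertion, $a=0$ and $\phi\le0$ on $\{x_n=0\}$. By \eqref{obs}, the trace of $\chi e^{\tau\phi}U$ is then exponentially small in $L^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
(a) Suppose that $|\partial_t\psi|<c|\nabla_x\psi|$ at $y_0$, and normalize $\psi(y_0)=0$. Let $\phi$ be the second order Taylor polynomial at $y_0$ of $\psi+\beta\psi^2/2-|y-y_0|^2$. By Lemma~\ref{convex}, it is admissible for large $\beta$. On $Z$ near $y_0$ we have $\psi+\beta\psi^2/2\le0$, so \eqref{touch} holds. Lemma~\ref{extract} then contradicts Proposition~\ref{noconc}(a).

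(b) Choose coordinates in which $\Omega'=\{x_n>0\}$ locally. Then $Z\subset\{x_n\le0\}$ near $y_0$, so the weight \eqref{weight} satisfies \eqref{touch} for any $\alpha$ and $\beta$. If $y_0\in Z$, Lemma~\ref{extract} contradicts Proposition~\ref{noconc}(b).

(c) For interior $\omega$, this follows directly from \eqref{obs}. For $\omega\subset\partial\Omega$, choose coordinates in which $\Omega=\{x_n<0\}$. The weight \eqref{weight} again satisfies \eqref{touch}, and we conclude by Lemma~\ref{extract} and Proposition~\ref{noconc}(c).
\end{proof}

\subsection{Global propagation: end of the proof of Theorem~\ref{gen}}

Consider the lower semicontinuous function
$$f(x)=\min\big(T,d(0,Z_x)\big),\qquad x\in X .$$
By Proposition~\ref{local}(c), $f=T$ on $\omega$. We show that $f$ is $1$-Lipschitz for $\dist_X$.

\medskip\noindent\textbf{Step 1: inside a layer.} The function $f$ is the uniform limit, as $\eps\to0$, of the lower semicontinuous functions
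$$f_\eps(x)=\min\Big(T,\ \inf_{t\in Z_x}\sqrt{t^2+\eps^2}\Big).$$
Let $h$ be smooth, with $h\le f_\eps$ near a point $x\in X\setminus\Sigma$ and $h(x)=f_\eps(x)$. We claim that
\begin{equation}\label{subgrad}
|\nabla h(x)|\le1/c(x).
\end{equation}
If $f_\eps(x)=T$, then $h$ has a local maximum at $x$ and the claim is clear. Otherwise the infimum is attained at some $t\in Z_x$. The restriction of $h-\sqrt{t^2+\eps^2}$ to $Z$ then has a local maximum at $(t,x)$, and Proposition~\ref{local}(a) gives \eqref{subgrad}.

A bound on subgradients implies a Lipschitz bound (see \cite{CSW}); we recall the argument. Let $\overline B(x_1,r)\subset X\setminus\Sigma$, and let $L$ exceed the maximum of $1/c$ on this ball. Choose $g\in C^\infty([0,r))$ such that $g'\ge L$, $g(s)=Ls$ for $s\le r/2$, and $g(s)\to\infty$ as $s\to r$. The function $f_\eps(x)+g(|x-x_1|)$ attains its minimum in the open ball. By \eqref{subgrad}, it can do so only at $x_1$. Thus $f_\eps(x_1)\le f_\eps(x)+L|x-x_1|$ for $|x-x_1|\le r/2$, and the same inequality holds for $f$. By subdividing a path contained in $X\setminus\Sigma$, we see that the values of $f$ at its endpoints differ by at most its length.

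\medskip\noindent\textbf{Step 2: across $\Sigma$.} Let $x_0\in\Sigma\cap X$. By Step 1, $f$ has a limit $f_*$ at $x_0$ from any given adjacent layer. If $|t_0|<f_*$, Proposition~\ref{local}(b) shows that $(t_0,x_0)\notin Z$. Hence $f(x_0)\ge f_*$. Lower semicontinuity gives the reverse inequality. Thus $f$ is continuous on $X$, and Step 1 extends to paths that meet $\Sigma$ finitely many times. We conclude that
$$f(x)\ge T-\dist_X(x,\omega),\qquad x\in X .$$

\medskip\noindent\textbf{Step 3: the estimate.} It follows that $\Phi(0,x)<0$ for all $x\in K$. By semicontinuity there are $\eta,\kappa'>0$ such that $\Phi<-\kappa'$ on $E=\{|z|\le\eta\}\times K$. By Lemma~\ref{Phi}(i), there is $r>0$ such that $|G_ku|\le e^{-\kappa'k}$ on $E$ for all $(u,k)\in\Fc_r$.

By homogeneity we may assume $M(u)=1$. If $(u,k)\in\Fc_r$, we have just proved \eqref{genest}. Otherwise $k<1/r$ or $N(u)>e^{-k/r}$. In both cases \eqref{genest} follows from the bound $\sup_E|G_ku|\le Ce^{Ck}$, which is a consequence of \eqref{trivial} and Lemma~\ref{reg}. \qed

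\section{Applications}\label{appli}

\subsection{Elastic waves}

We first check (H1)--(H3) for \eqref{lame}, with $m=2$ and $c=\sqrt{\mu/\rho}$.

Reflecting one side of an interface onto the other turns a transmission problem into a boundary problem for a larger system. By \cite{ADN}, the estimate in (H1) holds for a strongly elliptic system under the complementing condition. This condition says that the frozen principal problem has no nonzero solution $e^{ix'\cdot\xi'}F(x_n)$, with $\xi'\ne0$, that decays as $|x_n|\to\infty$. For such a solution, integration by parts in $x_n$ shows that the elastic energy vanishes. Since $\mu>0$ and $3\lambda+2\mu>0$, the symmetric gradient vanishes. The solution is then affine on each side, and hence zero. This proves (H1). We also recall that the eigenfunctions of $A$ are piecewise smooth, by elliptic regularity.

For (H2) we use the reduction of \cite{EINT}. Put $Ru=(u,\mathsf d,\mathsf r)$, where $\mathsf d=\dv u$ and $\mathsf r=\curl u$, and let $c_P^2=(\lambda+2\mu)/\rho>c^2$. The system reads
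$$\partial_t^2u=c_P^2\nabla\mathsf d-c^2\curl\mathsf r+\rho^{-1}\big(2(\nabla\mu\cdot\nabla)u+\mathsf d\,\nabla\lambda+\nabla\mu\times\mathsf r\big).$$
We use this equation, its divergence and its curl, together with $\Delta u=\nabla\mathsf d-\curl\mathsf r$ and $\dv\mathsf r=0$. They show that
$$\partial_t^2u-c^2\Delta u,\qquad\partial_t^2\mathsf d-c_P^2\Delta\mathsf d,\qquad\partial_t^2\mathsf r-c^2\Delta\mathsf r$$
are first order expressions in $Ru$. This is (H2).

Finally, $\sigma(u)\mathbf n$ equals $\big(\mu I+(\lambda+\mu)\,\mathbf n\otimes\mathbf n\big)\partial_{\mathbf n}u$ plus tangential derivatives of $u$, and this matrix is invertible. This gives (H3). It also shows that nonempty open subsets of $\Gamma_F$ are observation sets. If $\omega\subset\Omega$, we replace it by $\omega\setminus S$, which does not change $\Lc(\omega)$.

\begin{proof}[Proof of Theorem~\ref{main}]
The evolution is a strongly continuous group on $\Hc^1\times L^2$ and on $L^2\times\Hc^{-1}$, so we may observe on $(-T/2,T/2)$. By density we may assume that $u_0$ and $u_1$ are finite sums of eigenfunctions. Let $E=\|(u_0,u_1)\|_{\Hc^1\times L^2}$. Then $M(u)\le CE$ and $G_ku(z)=e^{-A/2k}u(z)$.

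Apply Theorem~\ref{gen} with $X=K=\overline\Omega$ and time $T/2$. Together with Cauchy's inequality at $z=0$, it gives
$$\|e^{-A/2k}u_0\|_{L^2}+\|e^{-A/2k}u_1\|_{L^2}\le Ce^{\kappa k}N(u)+Ce^{-\kappa'k}E .$$
On the spectral subspace $\{A\le\kappa'k^2\}$, the operator $e^{A/2k}$ has norm at most $e^{\kappa'k/2}$. The projection of $(u_0,u_1)$ on this subspace is thus bounded in $L^2\times L^2$ by
$$Ce^{(\kappa+\kappa'/2)k}N(u)+Ce^{-\kappa'k/2}E .$$
The complementary projection is bounded by $CE/k$ in $L^2\times\Hc^{-1}$. Adding the two bounds gives \eqref{mainest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{control}]
We use the duality argument of \cite{Rob95}, and we may work with real fields. For a finite energy solution $w$ of $\partial_t^2w+Aw=0$, put $\mathsf L(w)=(u_1,w(0))-(u_0,\partial_tw(0))$. By Theorem~\ref{main},
$$|\mathsf L(w)|\le Ce^{\kappa k}\|w\|_{L^2((0,T)\times\omega)}+\frac Ck\|(w,\partial_tw)(T)\|_{\Hc^1\times L^2}.$$
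By the Hahn--Banach theorem, there are $f$ of norm at most $Ce^{\kappa k}$ and a functional $\mathsf L'$ on $\Hc^1\times L^2$ of norm at most $C/k$ such that
$$\mathsf L(w)+\int_0^T(f,w)_{L^2(\omega)}\,dt=\mathsf L'\big((w,\partial_tw)(T)\big)$$
for all $w$. For the solution $u$ controlled by $f$, the left-hand side equals $\langle\partial_tu(T),w(T)\rangle-(u(T),\partial_tw(T))$. The data of $w$ at time $T$ are arbitrary, so the final state of $u$ has norm at most $C/k$ in $L^2\times\Hc^{-1}$. It remains to take $k=\max(1,C/\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spectral}]
Normalize $\|f\|_{L^2}=1$. Choose a ball $\omega'\Subset\omega\setminus S$ and a time $T>2\Lc(\omega')$. The function $u(z)=\cos(z\sqrt A)f$ is entire and satisfies $\|u(z)\|_{L^2}\le e^{k|z|}$. By finite speed of propagation there is $\delta\in(0,T)$, independent of $f$, such that $u(t)=\cos(t\sqrt A)(\mathbf 1_\omega f)$ on $\omega'$ for $|t|\le\delta$. For these times,
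$$\|u(t)\|_{L^2(\omega')}\le C\|f\|_{L^2(\omega)}.$$
Apply the two-constants theorem to the subharmonic function $\log\|u(z)\|_{L^2(\omega')}$ in $\{|z|<2T\}\setminus[-\delta,\delta]$. We obtain $\theta\in(0,1)$, depending only on $\delta$ and $T$, such that
$$\|u(t)\|_{L^2(\omega')}\le Ce^{2Tk}\|f\|^\theta_{L^2(\omega)},\qquad0\le t\le T .$$
We have $\|f\|_{\Hc^1}\le Ck$. Hence the last term of \eqref{mainest} can be absorbed when the parameter there is a large multiple of $k$. Applied on $\omega'$, that estimate gives $1\le Ce^{Ck}\|f\|^\theta_{L^2(\omega)}$, which proves the theorem.
\end{proof}

\subsection{Composite plates}

\begin{proof}[Proof of Theorem~\ref{plate}]
In each layer,
$$\rho A_{\rm pl}u=b\Delta^2u+2\nabla b\cdot\nabla\Delta u+L_2u,$$
where $L_2$ is a spatial operator of order two. We apply Theorem~\ref{gen} to $P=\partial_t^4-A_{\rm pl}$, with $m=4$.

The transmission conditions are the continuity of $u$, of $\partial_{\mathbf n}u$, of the bending moment and of the Kirchhoff shear force. Up to sign, the last two equal $b\,\partial_{\mathbf n}^2u$ and $b\,\partial_{\mathbf n}^3u$ plus terms with fewer normal derivatives. This gives (H3). Assumption (H1) follows as for elasticity, because the energy density controls $|\nabla^2u|^2$ when $|\nu|<1$.

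For (H2), put $g=\sqrt{\rho/b}$, $w_\pm=\Delta u\pm g\,\partial_t^2u$ and $Ru=(u,\nabla u,w_+,w_-)$. If $Pu=0$, then
$$(\Delta\mp g\,\partial_t^2)w_\pm=-b^{-1}\big(2\nabla b\cdot\nabla\Delta u+L_2u\big)\pm[\Delta,g]\,\partial_t^2u .$$
We have $\Delta u=(w_++w_-)/2$ and $\partial_t^2u=(w_+-w_-)/(2g)$. The right-hand side above is therefore of first order in $Ru$, and so are $\Delta u$ and $\Delta\nabla u$. Thus (H2) holds with $c=g^{-1/2}$.

Let $w$ be a finite sum of eigenfunctions, let $\mathsf D=A_{\rm pl}^{1/4}$, and let $u(t)=e^{it\mathsf D}w$. Then $Pu=0$ and $G_{k'}u(0)=e^{-\mathsf D^2/2k'}w$. As in the proof of Theorem~\ref{main}, we obtain, for a fixed large $T$ and all $k'\ge1$,
\begin{equation}\label{platewave}
\|w\|_{L^2}\le Ce^{\kappa k'}\|u\|_{L^2((-T,T)\times\omega)}+\frac C{k'}\big(\|w\|_{L^2}+\|\mathsf Dw\|_{L^2}\big).
\end{equation}
Let $k\ge1$ and $F=(A_{\rm pl}-k^4)w$. The spectral theorem gives $\|(\mathsf D-k)w\|_{L^2}\le\|F\|_{L^2}$. Hence
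$$\|u(t)-e^{itk}w\|_{L^2}\le|t|\,\|F\|_{L^2},\qquad\|\mathsf Dw\|_{L^2}\le k\|w\|_{L^2}+\|F\|_{L^2}.$$
We insert these bounds in \eqref{platewave} and take for $k'$ a large multiple of $k$. The theorem follows by density.
\end{proof}

\appendix
\section{Some auxiliary facts}\label{app}

\subsection{Regularity of solutions holomorphic in time}

\begin{lem}\label{reg}
Assume {\rm(H1)}. Let $\mathcal V$ be a neighborhood of $\mathsf q$ in $\C\times X$, and let $I$ be a multi-index. There are a neighborhood $\mathcal V'$ of $\mathsf q$ and $C>0$ such that
$$\sup_{\mathcal V'}|\partial^IU|\le C\|U\|_{L^2(\mathcal V)}$$
for every piecewise smooth $U$ on $\mathcal V$ that is holomorphic in $z$ and solves \eqref{sys} with $\partial_z$ in place of $\partial_t$.
\end{lem}

\begin{proof}
We work in coordinates that flatten $\Sigma$, if necessary. Fix a small $\varrho_0>0$. For $\varrho_0\le\varrho\le2\varrho_0$, let $\mathsf n_p(\varrho)$ be the $L^2_zH^p_x$ norm of $U$ on the product of a disc and a cube of radius $\varrho$, centred at $\mathsf q$ and intersected with $\C\times X$.

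Let $p\ge m$ and $\varrho<\varrho'$. Apply (H1), or the interior elliptic estimate, to the product of $U(z,\cdot)$ with a cutoff in $x$. By the equations, the right-hand side involves at most $p-1$ spatial derivatives of $U$. It also involves at most $m$ derivatives in $z$, which are removed by Cauchy's inequalities. Interpolation then gives
$$\mathsf n_p(\varrho)\le C(\varrho'-\varrho)^{-C}\mathsf n_{p-1}(\varrho')\le\tfrac12\mathsf n_p(\varrho')+C'(\varrho'-\varrho)^{-C'}\mathsf n_0(2\varrho_0).$$
We iterate along the radii $(2-\theta^j)\varrho_0$, where $\theta\in(0,1)$ satisfies $\theta^{C'}>1/2$. This yields $\mathsf n_p(\varrho_0)\le C\mathsf n_0(2\varrho_0)$. Sobolev embedding in $x$ and Cauchy's inequalities in $z$ finish the proof.
\end{proof}

\subsection{Tangential Fourier multipliers}\label{mult}

Let $\vartheta,\tilde\vartheta\in C^\infty(\R^{n-1})$ be constant outside a compact set. Let $f,\tilde f$ be smooth on each side of $\{x_n=0\}$, and bounded together with all their derivatives. The operator $\vartheta_\tau$ is a multiple of the identity plus convolution in $x'$ with $\tau^{n-1}\mathsf k(\tau x')$, where $\mathsf k$ is a Schwartz function. The following standard bounds (see \cite[Chapter 4]{Zw}) hold in operator norm on each of the Sobolev spaces used above:
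\begin{enumerate}
\item $\vartheta_\tau=O(1)$ and $[f,\vartheta_\tau]=O(\tau^{-1})$;
\item $f\,\vartheta_\tau\,\tilde f=\Oi$ if $\supp f$ and $\supp\tilde f$ are a positive distance apart;
\item $\vartheta_\tau\,f\,\tilde\vartheta_\tau=\Oi$ if $\supp\vartheta$ and $\supp\tilde\vartheta$ are a positive distance apart.
\end{enumerate}
Moreover, $\vartheta_\tau$ commutes with derivatives, with functions of $D_t$ or of $x_n$, and with restriction to $\{x_n=0\}$.

\end{document}
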